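\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\fx}{\langle x\rangle}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
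\newtheorem{rem}[thm]{Remark}
\newtheorem*{notan}{Notation}

\begin{document}

\title{Noncommutative $C^k$ functions of several variables:\\ approximation and extension theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{free function} assigns a matrix to each $n$-tuple of Hermitian matrices, of any size, and respects direct sums and unitary conjugation.
We prove that three properties of a free function are equivalent: it extends to a $k$-times continuously Fr\'echet differentiable functional calculus on all unital $C^*$-algebras; it is a $C^k$ limit of noncommutative polynomials; and its $k^{\text{th}}$ derivative is uniformly continuous on bounded sets, uniformly in the matrix size.
The approximation takes place at the classical Jackson rate, with constants that depend neither on the matrix size nor on the number of variables.
We then prove Nachbin's theorem in this setting: a unital $*$-algebra of free $C^k$ functions is dense exactly when it separates points and tangent vectors.
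Finally, we prove Whitney's extension theorem in the classes $C^{k,\alpha}$, $0<\alpha<1$, and $C^\infty$, with an arbitrary finitely generated $C^*$-algebra in the role of the compact set.
In place of convolution, the proofs use duality and unitary groups adapted to a given linear functional.

\medskip
\noindent\textbf{Keywords:} functional calculus, $C^*$-algebra, Fr\'echet derivative, free function, polynomial approximation, Whitney extension

\smallskip
\noindent\textbf{MSC (2020):} 47A60, 46L52 (primary); 41A17, 46L87, 58C25 (secondary)
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{notan}
Fix $n\in\N$.
\begin{enumerate}[(a)]
\item Hilbert spaces are complex, separable, and nonzero, and inner products are linear in the first argument.
All $C^*$-algebras and $*$-homomorphisms are unital.
We write $M_N$ for the $N\times N$ complex matrices and $P^\perp=1-P$.
\item The norm of a tuple $Z$ is $\|Z\|=\max_i\|Z_i\|$.
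Adjoints, real and imaginary parts, direct sums, and products with a single operator are taken entrywise.
\item $\C\fx$ is the algebra of polynomials in noncommuting variables $x_1,\dots,x_n$, and $\cP_d$ is the subspace of polynomials of degree at most $d$.
\item If $F\colon\cA_\sa^n\to\cA$ is $C^k$, then $D^jF(X)$ is its $j^{\text{th}}$ Fr\'echet derivative, normed as a $j$-linear map on $\cA_\sa^n$.
We extend it complex multilinearly to $\cA^n$ and write
\[
T^k_XF(Z)=\sum_{j=0}^k\frac1{j!}D^jF(X)[Z-X,\dots,Z-X],\qquad Z\in\cA^n.
\]
\item Constants such as $C_k$ and $C_{k,\alpha}$ depend only on their subscripts and may change from line to line.
\end{enumerate}
\end{notan}

Smooth functions of noncommuting variables are usually constructed as limits of polynomials.
We show that, for the operator norm, this construction produces every smooth functional calculus there is.

\subsection{Motivation}

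Nikitopoulos \cite{Nik} defines $NC^k(\R)$ as the closure of the polynomials with respect to certain tensor norms of divided differences.
He proves that if $f\in NC^k(\R)$, then $a\mapsto f(a)$ is $C^k$ on the self-adjoint part of every $C^*$-algebra, and that $NC^k(\R)$ contains the Besov space $\dot B^{k,\infty}_1(\R)$.
A related space due to Jekel is studied in \cite{Nik2}.
The smooth functions of several noncommuting variables used in free transport theory are also defined through approximation by polynomials or trace polynomials \cite{DGS,JLS}.
Such definitions make it easy to extend formulas from polynomials.
They do not tell us whether a given differentiable functional calculus belongs to the class.

In one variable, approximation is available for a simple reason.
A functional calculus is then determined by a function on $\R$, and this function can be convolved with a smooth kernel.
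For $k=1$, the resulting theory is developed in \cite{Ped,KS,AP}.
In two or more variables, the values at scalars determine very little: the polynomial $x_1x_2-x_2x_1$ vanishes there.
Scalar translations smooth only $n$ directions.
Convolution on $(M_N)^n_\sa$ smooths all directions, but it introduces traces and constants that depend on $N$.
There is also no joint spectral measure, and hence no description by divided differences.

Two extreme cases are understood.
Hadwin \cite{Had} proved that continuous functional calculi are limits of polynomials, uniformly on bounded sets; see \cite{HKM} for further developments.
Agler and McCarthy \cite{AM} proved an Oka--Weil theorem for free holomorphic functions.
We know of no corresponding result for $C^k$ functions with $k\ge1$ and $n\ge2$, and of no noncommutative version of the theorems of Nachbin \cite{Nach} and Whitney \cite{Whi} stated below.

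\subsection{Main results}

\begin{defi}[Free $C^k$ Functions]
A \textbf{free function} is a family of maps $F\colon(M_N)^n_\sa\to M_N$, $N\in\N$, such that
\[
F(X\oplus Y)=F(X)\oplus F(Y)\quad\text{and}\quad F(UXU^*)=UF(X)U^*\ \text{ for unitary }U.
\]
If each of these maps is $C^k$, we put
\begin{align*}
\|F\|_{k,r}&=\sup\{\|D^jF(X)\|:0\le j\le k,\ \|X\|\le r\},\\
\omega_{k,r}(F;h)&=\sup\{\|D^kF(X)-D^kF(Y)\|:\|X\|,\|Y\|\le r,\ \|X-Y\|\le h\},
\end{align*}
where the suprema run over all matrix sizes.
We write $F\in C^k\fx$ if $\omega_{k,r}(F;h)\to0$ as $h\to0$ for every $r>0$.
For $0<\alpha<1$, we write $F\in C^{k,\alpha}\fx$ if
\[
\|F\|_{k+\alpha,r}:=\|F\|_{k,r}+\sup_{h>0}h^{-\alpha}\omega_{k,r}(F;h)<\infty\quad\text{for every }r>0.
\]
Finally, $C^\infty\fx=\bigcap_kC^k\fx$.
\end{defi}

No approximability is built into this definition.

\begin{thm}[Weierstrass Theorem]\label{thm.W}
Let $k\in\N_0\cup\{\infty\}$.
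For a free function $F$, the following are equivalent.
\begin{enumerate}[(i),font=\normalfont]
\item $F\in C^k\fx$.
\item $F$ is $C^k$ in each matrix size, and there are $p_m\in\C\fx$ such that $\|F-p_m\|_{j,r}\to0$ for all finite $j\le k$ and all $r>0$.
\item There are $C^k$ maps $F_\cA\colon\cA^n_\sa\to\cA$, one for each $C^*$-algebra $\cA$, such that $F_{M_N}=F$ and $\pi(F_\cA(X))=F_\cB(\pi(X))$ for every $*$-homomorphism $\pi\colon\cA\to\cB$.
\end{enumerate}
The maps in \textup{(iii)} are unique.
\end{thm}

We give $C^k\fx$ the topology of the seminorms in (ii), which makes it a Fr\'echet $*$-algebra, and we often write $F$ for $F_\cA$.
The implication (i)$\Rightarrow$(ii) holds in a quantitative form.

\begin{thm}[Jackson Theorem]\label{thm.J}
Let $k\in\N_0$, $F\in C^k\fx$, $r>0$, and $d\ge k$.
Put $h=r/(d+1)$.
There is $p\in\cP_d$ such that, for all self-adjoint matrix tuples with $\|X\|\le r$,
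\[
\|D^j(F-p)(X)\|\le C_k\,h^{k-j}\,\omega_{k,r}(F;h)\quad(0\le j\le k)
\qquad\text{and}\qquad
\|D^{k+1}p(X)\|\le C_k\,\frac{\omega_{k,r}(F;h)}{h}.
\]
\end{thm}

The constant does not depend on $n$.
This has no analog for commuting variables: the function $\max_it_i$ is $1$-Lipschitz on $[-1,1]^n$ for the maximum norm, but approximating it within $1/3$ requires degree at least $c\sqrt n$ \cite{NS}.
Theorem \ref{thm.J} has a converse of Bernstein type (Corollary \ref{cor.B}), so H\"older regularity and smoothness are characterized by the rate of approximation.

\begin{thm}[Nachbin Theorem]\label{thm.N}
Let $k\in\N\cup\{\infty\}$, and let $\cB\subseteq C^k\fx$ be a unital $*$-subalgebra.
Then $\cB$ is dense if and only if both of the following hold.
\begin{enumerate}[(i),font=\normalfont]
\item For all distinct $X,Y\in B(\ell^2)^n_\sa$, there is $G\in\cB$ with $G(X)\ne G(Y)$.
\item For all $X,K\in B(\ell^2)^n_\sa$ with $K\neq0$, there is $G\in\cB$ with $DG(X)[K]\ne0$.
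\end{enumerate}
\end{thm}

Our last theorem concerns functions that are given only on the solutions of a system of relations.
If $a$ is a self-adjoint $n$-tuple in a $C^*$-algebra, let $\Rep(a)$ be the class of all $\pi(a)$, where $\pi$ is a representation of $C^*(1,a)$ on a Hilbert space.
These classes are the noncommutative compact sets.
When the $a_i$ commute, $\Rep(a)$ consists of the commuting self-adjoint tuples whose joint spectrum lies in that of $a$.

\begin{defi}[Taylor Fields]
A \textbf{free set} is a nonempty class $E$ of $n$-tuples of bounded self-adjoint operators that is closed under unitary equivalence and finite direct sums.
A \textbf{Taylor field of order} $k$ on $E$ assigns to each $X\in E$, acting on $H$ say, a continuous complex polynomial map $T_X\colon B(H)^n\to B(H)$ of degree at most $k$, in such a way that
\[
T_{X\oplus Y}(Z\oplus W)=T_X(Z)\oplus T_Y(W)\quad\text{and}\quad T_{UXU^*}(UZU^*)=UT_X(Z)U^*\ \text{ for unitary }U.
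\]
For $k<s<k+1$, let $[T]_s\in[0,\infty]$ be the least $M$ such that $\|T_X(Z)\|\le M$ whenever $\|Z-X\|\le1$, and
\[
\|T_X(Z)-T_Y(Z)\|\le M\big(\|Z-X\|+\|Z-Y\|\big)^s
\]
whenever $X,Y\in E$ act on the same space $H$ and $Z\in B(H)^n$.
\end{defi}

\begin{thm}[Whitney Theorem]\label{thm.E}
Let $a$ be a self-adjoint $n$-tuple in any $C^*$-algebra.
\begin{enumerate}[(i),font=\normalfont]
\item Let $k\in\N_0$ and $0<\alpha<1$, and let $T$ be a Taylor field of order $k$ on $\Rep(a)$.
There is $F\in C^{k,\alpha}\fx$ with $T^k_XF=T_X$ for all $X\in\Rep(a)$ if and only if $[T]_{k+\alpha}<\infty$.
In this case, given $r>0$, one can choose $F$ so that $\|F\|_{k+\alpha,r}\le C_{k,\alpha}[T]_{k+\alpha}$.
\item For each $k\in\N_0$, let $T^{(k)}$ be a Taylor field of order $k$ on $\Rep(a)$.
Assume that $T^{(k)}_X$ is the Taylor polynomial of order $k$ of $T^{(k+1)}_X$ at $X$.
There is $F\in C^\infty\fx$ with $T^k_XF=T^{(k)}_X$ for all $k$ and $X$ if and only if $[T^{(k)}]_{k+1/2}<\infty$ for all $k$.
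\end{enumerate}
\end{thm}

For example, take $k=0$.
An element $b\in C^*(1,a)$ has the form $F(a)$ with $F\in C^{0,\alpha}\fx$ if and only if there is $M$ such that $\|\pi(b)-\rho(b)\|\le M\|\pi(a)-\rho(a)\|^\alpha$ for all representations $\pi,\rho$ on a common space.

The proofs are by duality.
A linear functional that annihilates $\cP_d$ determines a flag of subspaces.
The unitary group generated by the number operator of this flag moves the variables slowly, and we average along it.
Several ingredients have a history.
Studying operator algebras through cyclic subspaces of amplifications is the method of Sarason \cite{Sar}.
Number operators of filtrations appear in work of Connes \cite{Con} and Voiculescu \cite{Voi}.
Belovs \cite{Bel} used a similar construction to compare the approximate degree of a Boolean function with its adversary bound; this is the closest precursor we know of the case $k=0$ of Theorem \ref{thm.J}.
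Jackson theorems along a fixed automorphism group are proved in \cite{GK}, and the commutative model for Theorem \ref{thm.J} is \cite{BBL}.
The two further ideas here are to run the duality argument for Taylor fields on a thin complex neighborhood of the self-adjoint tuples, which controls all derivatives at once, and the change of inner product in Section \ref{sec.one}.

\begin{rem}[Scope]
All our results concern the operator norm and functions without traces.
We do not prove an extension theorem for $\alpha\in\{0,1\}$.
For $n=1$, the main theorem of \cite{Nik} gives $NC^k(\R)\subseteq C^k\fx$; we do not claim equality.
\end{rem}

\section{Preliminaries}

\subsection{Four elementary lemmas}

\begin{lem}[Cauchy Estimates]\label{lem.C}
Let $Q$ be an entire map between complex Banach spaces such that $\|Q(Z)\|\le A$ whenever $\|Z-X\|\le h$.
\begin{enumerate}[(i),font=\normalfont]
\item The $j^{\text{th}}$ term of the Taylor series of $Q$ at $X$ has norm at most $A(\|Z-X\|/h)^j$ at $Z$.
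Moreover, $\|D^jQ(X)\|\le(j/h)^jA$.
\item If $Q$ is a polynomial of degree at most $k$, then $\|Q(Z)\|\le A\max\{1,\|Z-X\|/h\}^k$ for all $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (i) follows from Cauchy's formula on a disc and on a polydisc of radius $h/j$.
For (ii), apply the maximum principle to $\lambda\mapsto\lambda^{-k}Q(X+\lambda V)$ on $\{|\lambda|\ge1\}\cup\{\infty\}$, where $\|V\|=h$.
\end{proof}

\begin{lem}[Passage from Matrices]\label{lem.M}
If $p\in\C\fx$, then $\|p\|_{k,r}$ and $\omega_{k,r}(p;h)$ dominate the corresponding suprema over any $C^*$-algebra.
\end{lem}
\begin{proof}
The expressions $D^jp(X)[K_1,\dots,K_j]$ and $(D^kp(X)-D^kp(Y))[K_1,\dots,K_k]$ are polynomials in the entries of the tuples involved.
Represent these entries faithfully on a Hilbert space, and compress them by finite-rank projections that increase to $1$.
Compression preserves self-adjointness and does not increase $\|X\|$, $\|Y\|$, $\|X-Y\|$, or $\|K_l\|$.
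The polynomials converge strongly, and the norm is strongly lower semicontinuous.
\end{proof}

\begin{lem}[Summation]\label{lem.S}
Let $0<\alpha,\e<1$, $0<h_0\le1$, and $h_m=\e^mh_0$.
Suppose $q_m\in\C\fx$ satisfy $\|D^jq_m(X)\|\le Ah_m^{k+\alpha-j}$ for all $m\geq0$, $0\le j\le k+1$, and $\|X\|\le r$.
Then $\sum_m\|q_m\|_{k,r}\le C_{\alpha,\e}Ah_0^\alpha$, and $F=\sum_mq_m$ satisfies $\|F\|_{k+\alpha,r}\le C_{\alpha,\e}A$.
\end{lem}
\begin{proof}
We have $\|q_m\|_{k,r}\le Ah_m^\alpha$ and $\omega_{k,r}(q_m;h)\le A\min\{2h_m^\alpha,\,hh_m^{\alpha-1}\}$.
Sum the geometric series, treating $h_m\le h$ and $h_m>h$ separately.
\end{proof}

Let $\cK$ be a nonempty, norm bounded class of operator tuples that is defined by a family of inequalities $\|q(A)\|\le c_q$, where the $q$ are $*$-polynomials.
Let $C(\cK)$ be the closure of the $*$-polynomials under uniform convergence on $\cK$.

\begin{lem}[Linear Functionals]\label{lem.F}
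Every bounded linear functional $\phi$ on $C(\cK)$ has the form $\phi(f)=\la f(A)\xi,\eta\ra$ with $A\in\cK$ and $\|\xi\|=\|\eta\|=\|\phi\|^{1/2}$.
\end{lem}
\begin{proof}
The algebra $C(\cK)$ is a separable $C^*$-algebra.
By the polar decomposition of $\phi$ and the GNS construction, $\phi=\la\pi(\cdot)\xi,\eta\ra$ for a representation $\pi$ on a separable space and vectors of the stated norms.
The image $A$ of the coordinate functions satisfies the defining inequalities, so $A\in\cK$.
By density, $\pi(f)=f(A)$ for all $f\in C(\cK)$.
\end{proof}

\subsection{Taylor fields}

\begin{nota}
For a free set $E$ and $h>0$, let
\[
\cN_h=\{(X,Z):X\in E,\ \|Z-X\|\le h\},
\]
where $Z$ need not be self-adjoint.
We write $|\cdot|_h$ for the supremum norm on $\cN_h$.
Here a Taylor field $T$ is regarded as the function $(X,Z)\mapsto T_X(Z)$, and a polynomial $p$ as the function $(X,Z)\mapsto p(Z)$.
If $T$ has order $k$, let $\Omega_T(h)$ be the least constant such that
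\begin{equation}\label{eq.Om}
\|T_X(Z)-T_Y(Z)\|\le\Omega_T(h)\Big(1+\frac{\|Z-X\|+\|Z-Y\|}{h}\Big)^{k+1}
\end{equation}
for all $X,Y\in E$ on a common space and all $Z$.
\end{nota}

If $E=\Rep(a)$, then Lemma \ref{lem.F} applies to $\cN_h$, because a self-adjoint tuple $X$ lies in $\Rep(a)$ exactly when $\|p(X)\|\le\|p(a)\|$ for all $p\in\C\fx$.
It also applies when $E$ is the ball of all self-adjoint operator tuples of norm at most $r$.

\begin{lem}[Fields of $C^k$ Functions]\label{lem.T}
Let $F\in C^k\fx$, and let $E$ be the free set of self-adjoint tuples of norm at most $r$ on finite-dimensional spaces.
Then $T_X=T^k_XF$ is a Taylor field on $E$.
With $\delta=\|Z-X\|+\|Z-Y\|$, it satisfies
\[
\|T_X(Z)-T_Y(Z)\|\le8\,\delta^k\omega_{k,r}(F;\delta)\quad\text{and}\quad\Omega_T(h)\le8\,h^k\omega_{k,r}(F;h).
\]
\end{lem}
\begin{proof}
Differentiating the two identities that define a free function shows that $T$ is a Taylor field.
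Write $\omega=\omega_{k,r}(F;\cdot)$.
Taylor's formula on the segment from $X$ to $Y$ gives $\|D^j(F-T_X)(Y)\|\le\delta^{k-j}\omega(\delta)$ for $j\le k$.
Expanding the polynomial $T_Y-T_X$ at $Y$, we get
\[
T_Y(Z)-T_X(Z)=\sum_{j=0}^k\frac1{j!}D^j(F-T_X)(Y)[Z-Y,\dots,Z-Y].
\]
Splitting $Z-Y$ into real and imaginary parts costs a factor $2^j$, and $\sum_j2^j/j!<8$.
This proves the first estimate.
The second follows because $\omega(\delta)\le(1+\delta/h)\omega(h)$, by convexity of the ball.
\end{proof}

\section{Approximation by polynomials}

\subsection{Approximating a Taylor field}

The next result underlies Theorems \ref{thm.W}, \ref{thm.J}, and \ref{thm.E}.

\begin{thm}[Approximation of Taylor Fields]\label{thm.core}
Let $T$ be a Taylor field of order $k$ on a free set $E$.
Let $d\ge k$ and $h>0$, and suppose that $\|X\|\le(d+1)h$ for all $X\in E$.
Then there is $p\in\cP_d$ such that $|T-p|_h\le C_k\,\Omega_T(h)$.
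\end{thm}
\begin{proof}
We may assume that $\Omega_T(h)<\infty$.

\emph{Step 1: a scalar estimate.}
Let $(X,Z)\in\cN_h$, and let $\xi,\eta$ be unit vectors such that $\la p(Z)\xi,\eta\ra=0$ for all $p\in\cP_d$.
We claim that
\begin{equation}\label{eq.scalar}
|\la T_X(Z)\xi,\eta\ra|\le C_k\,\Omega_T(h).
\end{equation}
For $0\le j\le d$, let $P_j$ be the projection onto $\{p(Z)\xi:p\in\cP_j\}$.
Put $P_{-1}=0$, $P_{d+1}=1$, $Q_j=P_j-P_{j-1}$, and
\[
\Lambda=\sum_{j=0}^{d+1}jQ_j=\sum_{j=0}^dP_j^\perp.
\]
Then $\Lambda\xi=0$ and $\Lambda\eta=(d+1)\eta$.
Since $Z_i$ maps the range of $P_j$ into that of $P_{j+1}$, we have
\begin{equation}\label{eq.hess}
Q_lZ_iQ_j=0\quad\text{whenever }l>j+1.
\end{equation}
As $X_i$ is self-adjoint, $[\Lambda,X_i]=L_i-L_i^*$, where
\[
L_i=\sum_{j=0}^dP_j^\perp X_iP_j=\sum_{j=0}^dQ_{j+1}Z_iQ_j+\sum_{j=0}^dP_j^\perp(X_i-Z_i)P_j.
\]
The terms of the first sum on the right have orthogonal initial spaces and orthogonal ranges, so this sum has norm at most $\|Z_i\|\le(d+2)h$.
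The second sum has norm at most $(d+1)h$.
Hence $\|[\Lambda,X_i]\|\le6(d+1)h$, and the tuples $X^t=e^{-it\Lambda}Xe^{it\Lambda}\in E$ satisfy
\begin{equation}\label{eq.slow}
\|X^t-X\|\le6(d+1)h|t|.
\end{equation}

Define $\Phi(t)=\la T_{X^t}(Z)\xi,\eta\ra$.
By unitary equivariance,
\[
\Phi(t)=e^{-i(d+1)t}\big\la T_X\big(e^{it\Lambda}Ze^{-it\Lambda}\big)\xi,\eta\big\ra.
\]
By \eqref{eq.hess}, $e^{it\Lambda}Ze^{-it\Lambda}$ is a trigonometric polynomial with frequencies at most $1$.
The map $T_X$ is a complex polynomial of degree at most $k$.
Therefore $\Phi$ is a trigonometric polynomial with frequencies at most $-\nu$, where $\nu=d+1-k\ge1$.

Fix a Schwartz function $\psi$ with $\int\psi=1$ and $\int e^{i\lambda t}\psi(t)\,dt=0$ for $|\lambda|\ge1$.
Then $\int\Phi(t/\nu)\psi(t)\,dt=0$.
Since $(d+1)/\nu\le k+1$, the estimates \eqref{eq.Om} and \eqref{eq.slow} give
\[
|\Phi(0)|\le\int|\Phi(0)-\Phi(t/\nu)|\,|\psi(t)|\,dt\le\Omega_T(h)\int\big(3+6(k+1)|t|\big)^{k+1}|\psi(t)|\,dt.
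\]
This is \eqref{eq.scalar}.
Let $\beta$ denote its right-hand side.

\emph{Step 2: one pair.}
Fix $(X,Z)\in\cN_h$, acting on $H$, and let $V=\{p(Z):p\in\cP_d\}$.
This space is finite-dimensional, hence weak$^*$ closed.
So the distance from an operator to $V$ is computed by the trace class functionals of norm one that annihilate $V$.
The annihilator has finite codimension in the trace class, so its finite-rank elements are dense in it.
A finite-rank functional of norm one has the form $A\mapsto\la A^{\oplus m}\xi,\eta\ra$ with unit vectors $\xi,\eta\in H^m$.
Step 1, applied to $(X^{\oplus m},Z^{\oplus m})$, shows that $\dist(T_X(Z),V)\le\beta$.
Consequently, the closed set
\[
\Gamma(X,Z)=\{p\in\cP_d:\|T_X(Z)-p(Z)\|\le\beta\}
\]
is nonempty.

\emph{Step 3: all pairs.}
We have $\Gamma(X,Z)\cap\Gamma(Y,W)=\Gamma(X\oplus Y,Z\oplus W)$, so these sets have the finite intersection property.
Choose $(X^0,Z^0)\in\cN_h$ for which $J=\{p\in\cP_d:p(Z^0)=0\}$ has the least possible dimension.
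Taking direct sums shows that the elements of $J$ vanish on all of $\cN_h$.
Thus each $\Gamma(X,Z)$ descends to a closed subset of $\cP_d/J$, and $\Gamma(X^0,Z^0)$ descends to a compact one.
It follows that all the sets have a common element.
\end{proof}

\subsection{Proofs of Theorems \ref{thm.W} and \ref{thm.J}}

\begin{proof}[Proof of Theorem \ref{thm.J}]
Apply Theorem \ref{thm.core} to the field in Lemma \ref{lem.T}.
This gives $p\in\cP_d$ such that
\[
\|T^k_XF(Z)-p(Z)\|\le C_kh^k\omega_{k,r}(F;h)\quad\text{whenever }\|X\|\le r\text{ and }\|Z-X\|\le h.
\]
At $X$, the polynomial $T^k_XF$ has the same derivatives as $F$ up to order $k$, and its derivative of order $k+1$ is zero.
Both assertions now follow from Lemma \ref{lem.C}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.W}]
(i)$\Rightarrow$(ii).
By Theorem \ref{thm.J}, we can choose $p_m$ with $\|F-p_m\|_{\min\{k,m\},m}\le1/m$.

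(ii)$\Rightarrow$(iii).
By Lemma \ref{lem.M}, the maps $p_m\colon\cA_\sa^n\to\cA$ and their derivatives up to order $k$ are uniformly Cauchy on bounded sets.
Their limit $F_\cA$ is therefore $C^k$.
It commutes with $*$-homomorphisms because polynomials do.

(iii)$\Rightarrow$(i).
Suppose that $\omega_{j,r}(F;h)\not\to0$ for some finite $j\le k$ and some $r$.
Then there are $\e>0$ and tuples $X^m,Y^m\in(M_{N_m})^n_\sa$ of norm at most $r$ such that
\[
\|X^m-Y^m\|\to0\quad\text{and}\quad\|D^jF(X^m)-D^jF(Y^m)\|\ge\e.
\]
Let $\cA=\prod_mM_{N_m}$.
The coordinate projections are $*$-homomorphisms, so $F_\cA$ and its derivatives act coordinatewise.
Let $X=(X^m)_m$, and let $\tilde X^m$ be obtained from $X$ by replacing its $m^{\text{th}}$ coordinate with $Y^m$.
Then $\tilde X^m\to X$, but $\|D^jF_\cA(\tilde X^m)-D^jF_\cA(X)\|\ge\e$.
This contradicts the continuity of $D^jF_\cA$.

For uniqueness, fix $r$, and let $u$ be the direct sum of a sequence of self-adjoint matrix tuples that is dense in the ball of radius $r$ in every size.
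The value of any family as in (iii) at $u$, in the algebra $C^*(1,u)$, is determined by the coordinate projections.
By Lemma \ref{lem.M}, every self-adjoint tuple of norm at most $r$ in any $C^*$-algebra is the image of $u$ under a $*$-homomorphism.
\end{proof}

\begin{rem}\label{rem.op}
By taking limits, Lemma \ref{lem.M} extends to all $F\in C^k\fx$.
Hence Lemma \ref{lem.T} remains true, with the same proof, on the ball of operator tuples of norm at most $r$.
\end{rem}

\begin{cor}[Bernstein Theorem]\label{cor.B}
For a free function $F$, put $\mathcal E_{d,r}(F)=\inf_{p\in\cP_d}\|F-p\|_{0,r}$.
If $k\in\N_0$ and $0<\alpha<1$, then
\[
F\in C^{k,\alpha}\fx\iff\mathcal E_{d,r}(F)=O(d^{-k-\alpha})\text{ as }d\to\infty,\text{ for every }r>0.
\]
In particular, $F\in C^\infty\fx$ if and only if $\mathcal E_{d,r}(F)$ decays faster than every power of $d$, for every $r>0$.
\end{cor}
\begin{proof}
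The forward implication is contained in Theorem \ref{thm.J}.
For the converse, recall Bernstein's inequality: a scalar polynomial $g$ of degree at most $d$ satisfies $|g^{(j)}(0)|\le C_j(d/r)^j\max_{[-r,r]}|g|$ \cite[Chapter 4]{DL}.
Apply it to $g(t)=\la q(X+tK)\xi,\eta\ra$ and polarize.
This gives
\[
\|D^jq(X)\|\le C_j(d/r)^j\|q\|_{0,2r}\quad\text{for }q\in\cP_d\text{ and }\|X\|\le r.
\]
Now choose $p_m\in\cP_{2^m}$ with $\|F-p_m\|_{0,2r}=O(2^{-m(k+\alpha)})$, and apply Lemma \ref{lem.S} to $q_m=p_{m+1}-p_m$ with $h_m=2^{-m}$.
\end{proof}

\subsection{Examples from Besov spaces}

The class $C^k\fx$ is large enough to carry the Besov sufficient condition of \cite{Nik} to several variables with no loss of derivatives.
Recall that a function $f$ in the inhomogeneous Besov space $B^{k,\infty}_1(\R^n)$ has a Littlewood--Paley decomposition $f=\sum_{m\ge0}f_m$, where $\hat f_m$ is supported in $[-2^{m+1},2^{m+1}]^n$ and $\sum_m2^{mk}\|f_m\|_\infty<\infty$.

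\begin{prop}[Besov Functions]
For every $f\in B^{k,\infty}_1(\R^n)$, there is $F\in C^k\fx$ that agrees with the joint functional calculus of $f$ on commuting tuples and has globally bounded derivatives up to order $k$.
\end{prop}
\begin{proof}
First let $f$ be bounded with $\hat f$ supported in $[-1,1]^n$.
Put $\gamma(t)=e^{-t^2}$.
The Fourier transform of a Gaussian has no zeros, so $f=g*(\gamma^2)^{\otimes n}$ for some $g$ with $\|g\|_\infty\le C_n\|f\|_\infty$.
Define an entire function of matrix tuples by
\[
F(Z)=\int_{\R^n}g(y)\,\gamma(Z_1-y_1)\cdots\gamma(Z_n-y_n)\,\gamma(Z_n-y_n)\cdots\gamma(Z_1-y_1)\,dy.
\]
It is free, and it equals $f(X)$ at commuting self-adjoint $X$.
If $\|\im Z_i\|\le1$, then $\|e^{itZ_i}\|\le e^{|t|}$, and Plancherel's theorem gives
\[
\int_\R\|\gamma(Z_i-y)u\|^2\,dy=\frac1{2\pi}\int_\R|\hat\gamma(t)|^2\|e^{itZ_i}u\|^2\,dt\le C\|u\|^2.
\]
The same holds for $Z_i^*$.
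By the Cauchy--Schwarz inequality, $\|F(Z)\|\le C_n\|f\|_\infty$ whenever $\|\im Z\|\le1$.

In general, rescale this construction for each $f_m$.
By Lemma \ref{lem.C}, we obtain free functions $F_m$ with $\|D^jF_m(X)\|\le C_{j,n}2^{mj}\|f_m\|_\infty$ for all $j$ and all self-adjoint $X$.
Their sum has the required properties.
\end{proof}

The choice of extension matters.
For the usual ordered calculus $\iint f\,dP^{X_1}dP^{X_2}$, Aleksandrov, Nazarov, and Peller \cite{ANP} showed that $f\in B^{1,\infty}_1(\R^2)$ does not imply a Lipschitz estimate in the operator norm.

\subsection{Proof of Theorem \ref{thm.N}}

The coordinate functions satisfy (i) and (ii).
By Remark \ref{rem.op}, so does every dense subalgebra.
For the converse, assume (i) and (ii), and fix $r>0$.
It suffices to prove density for each seminorm, so we may assume that $k$ is finite.

\begin{lem}[A Bi-Lipschitz Embedding]\label{lem.bi}
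There is a finite tuple $G=(G_1,\dots,G_m)$ of self-adjoint elements of $\cB$ such that $\|X-Y\|\le\|G(X)-G(Y)\|$ for all self-adjoint operator tuples $X,Y$ of norm at most $r+1$.
\end{lem}
\begin{proof}
By Theorem \ref{thm.W}, $C^1\fx$ is separable.
Choose self-adjoint $B_1,B_2,\ldots\in\cB$ whose span is dense in $\cB$ for the $C^1$ topology.
Suppose that none of the tuples $(mB_1,\dots,mB_m)$ works.
Then there are distinct tuples $X^m,Y^m$ on spaces $H_m$, of norm at most $r+1$, such that
\[
\|B_l(X^m)-B_l(Y^m)\|\le\|X^m-Y^m\|/m\quad\text{for }l\le m.
\]
Let $X$, $Y$, and $K$ be the classes of $(X^m)$, $(Y^m)$, and $\big((Y^m-X^m)/\|Y^m-X^m\|\big)$ in the quotient of $\prod_mB(H_m)$ by the ideal of null sequences.
Then $\|K\|=1$, and $B_l(X)=B_l(Y)$ for all $l$.
If $X=Y$, then $\|X^m-Y^m\|\to0$, and uniform continuity of $DB_l$ gives $DB_l(X)[K]=0$ for all $l$.
The separable algebra $C^*(1,X,Y,K)$ embeds in $B(\ell^2)$.
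We obtain a contradiction to (i) if $X\ne Y$, and to (ii) if $X=Y$.
\end{proof}

Fix such a $G$.
Let $E$ be the ball of self-adjoint operator tuples of norm at most $r$, and write $T_X=(T^k_XG_l)_{l\le m}$.
Differentiating the inequality in Lemma \ref{lem.bi} gives $\|K\|\le\|DG(Y)[K]\|$ for $Y\in E$ and self-adjoint $K$.
Taking real and imaginary parts, we get
\begin{equation}\label{eq.below}
\|V\|\le2\|DG(Y)[V]\|\quad\text{for all }Y\in E\text{ and all tuples }V.
\end{equation}
In the next lemma, the implied constants depend only on $G$, $k$, and $r$.

\begin{lem}[Almost Invariant Subspaces]\label{lem.inv}
Let $(X,Z)\in\cN_h$, and let $P$ be a projection with $P^\perp T_X(Z)P=0$.
Then $\|P^\perp ZP\|=o(h^k)$ as $h\to0$, uniformly in $X$, $Z$, and $P$.
\end{lem}
\begin{proof}
Since $T_X(Z)=G(X)+O(h)$ and $G(X)$ is self-adjoint, we have $\|[P,G(X)]\|=O(h)$.
With $U=2P-1$, Lemma \ref{lem.bi} gives
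\[
\|UXU-X\|\le\|UG(X)U-G(X)\|=O(h).
\]
Thus $Y=(X+UXU)/2\in E$ commutes with $P$, and $\|Z-Y\|=O(h)$.
By Lemma \ref{lem.T} and Remark \ref{rem.op},
\begin{equation}\label{eq.corner}
\|P^\perp T_Y(Z)P\|\le\|T_Y(Z)-T_X(Z)\|=o(h^k).
\end{equation}

Put $V=P^\perp ZP=P^\perp(Z-Y)P$ and $Z'=Z-V$.
The unitaries $U_t=P+e^{it}P^\perp$ commute with $Y$, so
\[
U_tT_Y(Z')U_t^*=T_Y(U_tZ'U_t^*).
\]
The tuple $U_tZ'U_t^*$ has only the frequencies $0$ and $-1$, so the right-hand side has no positive frequencies.
The coefficient of $e^{it}$ on the left is $P^\perp T_Y(Z')P$, which must therefore vanish.
Likewise, $U_tVU_t^*=e^{it}V$ implies $DG(Y)[V]=P^\perp DG(Y)[V]P$.
Finally, $Z-Y$ and $Z'-Y$ are both $O(h)$, so
\[
T_Y(Z)=T_Y(Z')+DG(Y)[V]+O(h\|V\|).
\]
Multiply by $P^\perp$ on the left and by $P$ on the right.
By \eqref{eq.below} and \eqref{eq.corner}, $\|V\|\le o(h^k)+O(h\|V\|)$, which proves the lemma.
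\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.N}]
By Theorem \ref{thm.W}, the entries of $(X,Z)\mapsto T_X(Z)$ belong to $C(\cN_h)$.
Consider a functional of norm one on $C(\cN_h)$ that annihilates $p(T_X(Z))$ for every polynomial $p$ in $m$ noncommuting variables.
By Lemma \ref{lem.F}, it is given by a pair $(X,Z)\in\cN_h$ and unit vectors $\xi,\eta$.
Let $P$ be the projection onto the closure of the set of vectors $p(T_X(Z))\xi$.
Then $P^\perp T_X(Z)P=0$, $P\xi=\xi$, and $P\eta=0$.
By Lemma \ref{lem.inv},
\[
|\la Z_i\xi,\eta\ra|\le\|P^\perp Z_iP\|=o(h^k).
\]
The Hahn--Banach theorem now provides, for each $i$, polynomials $p_h$ with
\[
\sup_{(X,Z)\in\cN_h}\|Z_i-p_h(T_X(Z))\|=o(h^k).
\]
By the chain rule, the map $Z\mapsto Z_i-p_h(T_X(Z))$ has the same derivatives at $X$, up to order $k$, as $x_i-p_h\circ G$.
Lemma \ref{lem.C} gives $\|x_i-p_h\circ G\|_{k,r}\to0$, and $p_h\circ G\in\cB$.
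Thus the closure of $\cB$ contains $x_1,\dots,x_n$.
This closure is an algebra, so it contains $\C\fx$, and Theorem \ref{thm.W} completes the proof.
\end{proof}

\section{Extending Taylor fields}

Throughout this section, $E=\Rep(a)$.
Theorem \ref{thm.core} produces polynomials that are close to a Taylor field near $E$, but it says nothing about their size away from $E$.
We first obtain such control at a single scale, and then sum over scales.

\subsection{Extension at one scale}\label{sec.one}

For $h,R>0$, let $\cS=\cS(h,R)$ be the class of operator $n$-tuples $W$ with $\|\re W\|\le R$ and $\|\im W\|\le h$.
We write $\|\cdot\|_\cS$ for the supremum norm on $\cS$.
Lemma \ref{lem.F} applies to this class.
We shall use the standard fact that, for a bounded operator $B$,
\begin{equation}\label{eq.exp}
\|\im B\|\le h\iff\|e^{itB}\|\le e^{h|t|}\ \text{ for all }t\in\R.
\end{equation}

\begin{lem}[Similarities]\label{lem.sim}
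Let $S$ be positive and invertible, with $\|\log S\|\le L$ and $L\ge1$.
Suppose that $\|\im B\|\le h$ and $\|\im(SBS^{-1})\|\le h$.
Then
\[
\|S^\zeta BS^{-\zeta}-B\|\le10Lh|\zeta|\quad\text{whenever }0\le\re\zeta\le1.
\]
\end{lem}
\begin{proof}
Write $B(\zeta)=S^\zeta BS^{-\zeta}$.
The three lines theorem, applied to $\zeta\mapsto S^\zeta e^{itB}S^{-\zeta}$, and \eqref{eq.exp} show that $\|\im B(\zeta)\|\le h$ throughout the strip.

Fix $\sigma\in[0,1]$, and choose $\theta=\pm1/(2L)$ with $\sigma+\theta\in[0,1]$.
The map $\Delta=\theta[\log S,\cdot\,]$ on $B(H)$ has norm at most one.
With $A=B(\sigma)$, we have $B(\sigma+\theta)=e^\Delta A$ and $B(\sigma+\theta)^*=e^{-\Delta}A^*$.
Hence
\[
2\sinh(\Delta)A=\big(B(\sigma+\theta)-B(\sigma+\theta)^*\big)-e^{-\Delta}(A-A^*),
\]
so $\|\sinh(\Delta)A\|\le(1+e)h$.
The power series of $\sinh$ gives $\|\sinh(\Delta)A\|\ge(2-\sinh1)\|\Delta A\|$.
It follows that $\|\Delta A\|\le5h$, that is, $\|B'(\sigma)\|\le10Lh$.
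Since $S^{it}$ is unitary, the same bound for $B'$ holds throughout the strip.
Integrate it from $0$ to $\zeta$.
\end{proof}

\begin{prop}[One Scale]\label{prop.one}
Let $T$ be a Taylor field of order $k$ on $E$.
Let $h,R>0$, $0<\tau\le1/3$, and $L=\log(1/\tau)$.
Then
\[
\inf_{q\in\C\fx}\big(|T-q|_h+\tau\|q\|_{\cS(h,R)}\big)\le C_kL^{k+1}\big(\Omega_T(h)+\tau|T|_h\big).
\]
\end{prop}
\begin{proof}
We may assume that the right-hand side is finite.

\emph{Step 1: duality.}
Theorem \ref{thm.core}, with $d$ large, gives $p_0\in\C\fx$ with $|T-p_0|_h\le C_k\Omega_T(h)$.
It suffices to estimate $\kappa(p_0)$, where $\kappa$ is the seminorm
\[
\kappa(p)=\inf_{q\in\C\fx}\big(|p-q|_h+\tau\|q\|_\cS\big).
\]
Choose a linear functional $\phi$ on $\C\fx$ with $|\phi|\le\kappa$ and $\phi(p_0)=\kappa(p_0)$.
Then $|\phi(p)|\le|p|_h$ and $|\phi(p)|\le\tau\|p\|_\cS$ for all $p$.
By the Hahn--Banach theorem and Lemma \ref{lem.F}, there are $(X,Z)\in\cN_h$ on a space $H$, and $W\in\cS$ on a space $H'$, such that
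\begin{equation}\label{eq.two}
\phi(p)=\la p(Z)\xi,\eta\ra=\la p(W)\xi',\eta'\ra\quad\text{for all }p\in\C\fx,
\end{equation}
where $\|\xi\|,\|\eta\|\le1$ and $\|\xi'\|,\|\eta'\|\le\sqrt\tau$.
Since $|\phi(p_0)-\la T_X(Z)\xi,\eta\ra|\le|T-p_0|_h$, it remains to estimate $\la T_X(Z)\xi,\eta\ra$.

\emph{Step 2: a new inner product.}
Give $H\oplus H'$ the Hilbert norm $(\tau^{-1}\|u\|^2+\|u'\|^2)^{1/2}$, and let $\mathcal M$ be the closure of $\{(p(Z)\xi,p(W)\xi'):p\in\C\fx\}$.
There is a positive operator $S$ on $H$ such that
\[
\|Su\|^2=\tau\|u\|^2+\dist\big((u,0),\mathcal M\big)^2
=\tau\|u\|^2+\inf_p\big(\tau^{-1}\|u-p(Z)\xi\|^2+\|p(W)\xi'\|^2\big).
\]
Clearly $\tau\le S^2\le\tau+\tau^{-1}$, so $\|\log S\|\le L$.
Taking $p=1$ gives $\|S\xi\|^2\le2\tau$.
By \eqref{eq.two}, for all $u$ and $p$,
\[
|\la u,\eta\ra|\le\|u-p(Z)\xi\|+\sqrt\tau\,\|p(W)\xi'\|
\le\sqrt{2\tau}\,\big(\tau^{-1}\|u-p(Z)\xi\|^2+\|p(W)\xi'\|^2\big)^{1/2}.
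\]
Thus $|\la u,\eta\ra|\le\sqrt{2\tau}\|Su\|$, and we have shown that
\begin{equation}\label{eq.small}
\|S\xi\|\le\sqrt{2\tau}\quad\text{and}\quad\|S^{-1}\eta\|\le\sqrt{2\tau}.
\end{equation}

Both $\|\im Z\|$ and $\|\im W\|$ are at most $h$.
So $e^{itZ_i}\oplus e^{itW_i}$ has norm at most $e^{h|t|}$, and it preserves $\mathcal M$.
Hence $\|Se^{itZ_i}u\|\le e^{h|t|}\|Su\|$, and \eqref{eq.exp} gives $\|\im(SZ_iS^{-1})\|\le h$.
By Lemma \ref{lem.sim}, the tuples $Z(\zeta)=S^\zeta ZS^{-\zeta}$ satisfy
\begin{equation}\label{eq.move}
\|Z(\zeta)-X\|\le h+10Lh|\zeta|\quad\text{for }0\le\re\zeta\le1.
\end{equation}

\emph{Step 3: moving a contour.}
The function
\[
\Phi(\zeta)=\big\la S^{-\zeta}\,T_X(Z(\zeta))\,S^\zeta\xi,\eta\big\ra
\]
is entire and bounded on the strip $0\le\re\zeta\le1$, and $\Phi(0)=\la T_X(Z)\xi,\eta\ra$.
For real $t$, put $X^t=S^{-it}XS^{it}\in E$.
Then $\Phi(it)=\la T_{X^t}(Z)\xi,\eta\ra$ and $\|Z-X^t\|=\|Z(it)-X\|$.
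By \eqref{eq.Om} and \eqref{eq.move},
\[
|\Phi(it)-\Phi(0)|\le\Omega_T(h)\big(10L(1+|t|)\big)^{k+1}.
\]
On the other boundary line, \eqref{eq.small}, \eqref{eq.move}, and Lemma \ref{lem.C}(ii) give
\[
|\Phi(1+it)|\le2\tau\,|T|_h\big(11L(1+|t|)\big)^k.
\]
By Cauchy's theorem, $\int_\R\Phi(it)e^{-t^2}dt=\int_\R\Phi(1+it)e^{(1+it)^2}dt$.
Therefore
\[
\sqrt\pi\,|\Phi(0)|\le\int_\R|\Phi(it)-\Phi(0)|e^{-t^2}dt+e\int_\R|\Phi(1+it)|e^{-t^2}dt
\le C_kL^{k+1}\big(\Omega_T(h)+\tau|T|_h\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm.E}}

Proposition \ref{prop.one} loses only a power of $\log(1/\tau)$.
When $\alpha<1$, passing to a finer scale gains a power of $\tau$, so the proposition can be iterated.

\begin{lem}[Passing to the Next Scale]\label{lem.step}
Let $k\in\N_0$, $0<\alpha<1$, and $s=k+\alpha$.
There is $\e=\e(k,\alpha)\in(0,1/3]$ with the following property.
Let $T$ be a Taylor field of order $k$ on $E$, let $p\in\C\fx$, $0<h\le1$, and $r,M>0$, and suppose that
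\[
[T]_s\le\e M\quad\text{and}\quad|T-p|_h\le Mh^s.
\]
Then there is $q\in\C\fx$ such that $|T-p-q|_{\e h}\le M(\e h)^s$ and
\begin{equation}\label{eq.q}
\|D^jq(X)\|\le C_{k,\alpha}Mh^{s-j}\quad\text{for }0\le j\le k+1\text{ and all self-adjoint }X\text{ with }\|X\|\le r.
\end{equation}
\end{lem}
\begin{proof}
Put $\beta=Mh^s$, and consider the Taylor field $U_X=T_X-T^k_Xp$.
The polynomial $U_X$ consists of the terms of degree at most $k$ in the expansion of $T_X-p$ at $X$, and $T^k_Xp-p$ consists of the remaining terms.
By Lemma \ref{lem.C}(i), $|U|_h\le(k+1)\beta$ and
\begin{equation}\label{eq.tail}
\|T^k_Xp(Z)-p(Z)\|\le2\beta\big(\|Z-X\|/h\big)^{k+1}\quad\text{if }X\in E\text{ and }\|Z-X\|\le h/2.
\end{equation}
For $X,Y\in E$ and $\delta=\|Z-X\|+\|Z-Y\|$, we claim that
\[
\|U_X(Z)-U_Y(Z)\|\le[T]_s\,\delta^s+C_k\beta(\delta/h)^{k+1}.
\]
If $\delta\le h/2$, this follows from \eqref{eq.tail} at $X$ and at $Y$.
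If $\delta>h/2$, it follows from the bound on $|U|_h$ and Lemma \ref{lem.C}(ii).

Let $0<\e\le1/3$, and assume $[T]_s\le\e M$.
Since $\beta\e^{k+1}=\e^{1-\alpha}M(\e h)^s$, the claim gives
\[
\Omega_U(\e h)+\e^{k+1}|U|_{\e h}\le C_k\,\e^{1-\alpha}M(\e h)^s.
\]
Apply Proposition \ref{prop.one} to $U$ at scale $\e h$, with $\tau=\e^{k+1}$ and $R=r+1$.
Together with \eqref{eq.tail}, it yields $q\in\C\fx$ such that
\[
|T-p-q|_{\e h}+\e^{k+1}\|q\|_{\cS(\e h,r+1)}\le C_k\,\e^{1-\alpha}\big(\log(1/\e)\big)^{k+1}M(\e h)^s.
\]
Fix $\e$ so small that the right-hand side is at most $M(\e h)^s$.
If $X$ is self-adjoint and $\|X\|\le r$, then $\cS(\e h,r+1)$ contains the complex ball of radius $\e h$ about $X$.
So \eqref{eq.q} follows from Lemma \ref{lem.C}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.E}]
In both parts, necessity follows from Lemma \ref{lem.T} and Remark \ref{rem.op}.

(i) Let $s=k+\alpha$.
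We may assume $0<[T]_s<\infty$.
Take $\e$ from Lemma \ref{lem.step}, and put $M=[T]_s/\e$, $h_m=\e^m$, and $p_0=0$.
Then $|T-p_0|_{h_0}\le M$.
Apply Lemma \ref{lem.step} repeatedly, using the radius $r+m$ at step $m$.
We obtain polynomials $p_{m+1}=p_m+q_m$ such that $|T-p_m|_{h_m}\le Mh_m^s$ and
\[
\|D^jq_m(X)\|\le C_{k,\alpha}Mh_m^{s-j}\quad\text{for }j\le k+1\text{ and }\|X\|\le r+m.
\]
On any given ball, these bounds hold for all but finitely many $m$.
By Lemma \ref{lem.S}, $p_m$ converges in $C^k\fx$ to some $F\in C^{k,\alpha}\fx$, and $\|F\|_{s,r}\le C_{k,\alpha}[T]_s$.
If $X\in E$ and $j\le k$, then Lemma \ref{lem.C} gives
\[
\|D^j(T_X-p_m)(X)\|\le j^jMh_m^{s-j}\to0.
\]
Hence $T^k_XF=T_X$.

(ii) We run the same iteration in stages.
Stage $k$ consists of finitely many applications of Lemma \ref{lem.step} to $T^{(k)}$, with $\alpha=1/2$, radius $k+1$, ratio $\e_k=\e(k,1/2)$, and a constant $M_k$.
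Stage $0$ starts from $p=0$ and $h=1$, with any $M_0>[T^{(0)}]_{1/2}/\e_0$.

Suppose that stage $k$ is stopped at a polynomial $p$ and a scale $h$.
By running the stage long enough, we can make $h$ as small as we wish.
Lemma \ref{lem.C}(i), applied to the top-degree term of $T^{(k+1)}_X$, gives
\[
|T^{(k+1)}-p|_h\le M_kh^{k+1/2}+[T^{(k+1)}]_{k+3/2}\,h^{k+1}\le A_kh^{k+1/2},
\]
where $A_k=M_k+[T^{(k+1)}]_{k+3/2}/\e_{k+1}$ does not depend on $h$.
So stage $k+1$ can start from $p$ and $h$ with $M_{k+1}=A_k/h$.
By \eqref{eq.q}, however long that stage runs, its corrections $q$ satisfy
\[
\sum\|q\|_{k,k+1}\le C_kM_{k+1}h^{3/2}=C_kA_kh^{1/2}.
\]
We stop stage $k$ when $C_kA_kh^{1/2}\le2^{-k}$ and $M_kh^{1/2}\le2^{-k}$.

Let $p^{(k)}$ be the polynomial at the end of stage $k$.
Then $\|p^{(k+1)}-p^{(k)}\|_{k,k+1}\le2^{-k}$, so $p^{(k)}$ converges in $C^\infty\fx$ to some $F$.
At the final scale $h$ of stage $k$, we also have $|T^{(k)}-p^{(k)}|_h\le2^{-k}h^k$.
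By Lemma \ref{lem.C},
\[
\|D^j(T^{(k)}_X-p^{(k)})(X)\|\le j^j2^{-k}\quad\text{for }X\in E\text{ and }j\le k.
\]
The derivative $D^jT^{(k)}_X(X)$ is the same for all $k\ge j$.
Letting $k\to\infty$ shows that it equals $D^jF(X)$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Global holomorphic functions in several noncommuting variables}, Canad. J. Math. \textbf{67} (2015).

\bibitem{ANP} A. B. Aleksandrov, F. L. Nazarov, and V. V. Peller, \emph{Functions of noncommuting self-adjoint operators under perturbation and estimates of triple operator integrals}, Adv. Math. \textbf{295} (2016).

\bibitem{AP} A. B. Aleksandrov and V. V. Peller, \emph{Operator Lipschitz functions}, Russian Math. Surveys \textbf{71} (2016); arXiv:1611.01593.

\bibitem{BBL} T. Bagby, L. Bos, and N. Levenberg, \emph{Multivariate simultaneous approximation}, Constr. Approx. \textbf{18} (2002).

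\bibitem{Bel} A. Belovs, \emph{A direct reduction from the polynomial to the adversary method}, preprint, 2023.

\bibitem{Con} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989).

\bibitem{DGS} Y. Dabrowski, A. Guionnet, and D. Shlyakhtenko, \emph{Free transport for convex potentials}, New Zealand J. Math. \textbf{52} (2021).

\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem{GK} K. Gr\"ochenig and A. Klotz, \emph{Noncommutative approximation: inverse-closed subalgebras and off-diagonal decay of matrices}, Constr. Approx. \textbf{32} (2010).

\bibitem{Had} D. W. Hadwin, \emph{Continuous functions of operators; a functional calculus}, Indiana Univ. Math. J. \textbf{27} (1978).

\bibitem{HKM} D. Hadwin, L. Kaonga, and B. Mathes, \emph{Noncommutative continuous functions}, J. Korean Math. Soc. \textbf{40} (2003).

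\bibitem{JLS} D. Jekel, W. Li, and D. Shlyakhtenko, \emph{Tracial smooth functions of non-commuting variables and the free Wasserstein manifold}, Dissertationes Math. \textbf{580} (2022).

\bibitem{KS} E. Kissin and V. S. Shulman, \emph{Classes of operator-smooth functions. II. Operator-differentiable functions}, Integral Equations Operator Theory \textbf{49} (2004).

\bibitem{Nach} L. Nachbin, \emph{Sur les alg\`ebres denses de fonctions diff\'erentiables sur une vari\'et\'e}, C. R. Acad. Sci. Paris \textbf{228} (1949).

\bibitem{Nik} E. A. Nikitopoulos, \emph{Noncommutative $C^k$ functions and Fr\'echet derivatives of operator functions}, Expo. Math. \textbf{41} (2023); arXiv:2011.03126.

\bibitem{Nik2} E. A. Nikitopoulos, \emph{Lexicographic functional calculus and its application to functional calculus calculus}, arXiv:2608.08404.

\bibitem{NS} N. Nisan and M. Szegedy, \emph{On the degree of Boolean functions as real polynomials}, Comput. Complexity \textbf{4} (1994).

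\bibitem{Ped} G. K. Pedersen, \emph{Operator differentiable functions}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 139--157.

\bibitem{Sar} D. Sarason, \emph{Invariant subspaces and unstarred operator algebras}, Pacific J. Math. \textbf{17} (1966).

\bibitem{Voi} D. Voiculescu, \emph{On the existence of quasicentral approximate units relative to normed ideals. Part I}, J. Funct. Anal. \textbf{91} (1990).

\bibitem{Whi} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934).

\end{thebibliography}

\end{document}
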